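\documentclass[a4paper, 11pt]{amsart}
\usepackage[margin=1.9cm, includefoot, footskip=30pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\PP{\mathbb P}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\O{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[A short proof of the classification of non-big Ulrich vector bundles]{A short proof of the classification of non-big Ulrich vector bundles on surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

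\begin{abstract}
We give an elementary proof of the theorems of Lopez and Mu\~noz describing the Ulrich vector bundles that fail to be big in dimensions two and three.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subseteq \PP^N$ be a smooth irreducible complex variety of dimension $n$ and let $\E$ be an Ulrich vector bundle on it, meaning that $\E(-1), \ldots, \E(-n)$ have no cohomology. Such a bundle is globally generated, and Lopez \cite[Thm.~1]{lo} showed that it can fail to be big only when $X$ is covered by lines. For $n \le 3$ all the exceptions were then determined by Lopez and Mu\~noz \cite{lm}. The aim of this note is to reach their classification by a shorter route.

In the statements, a vector bundle is \emph{acyclic} if all its cohomology groups vanish, and $\pi : \PP(\F) \to B$ is the projection. For surfaces the result reads as follows.

\begin{bthm}[Lopez--Mu\~noz]
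\label{main1}
A rank $r$ vector bundle $\E$ on a smooth irreducible surface $X \subseteq \PP^N$ is Ulrich and not big exactly when $(X,\O_X(1),\E)$ is
\begin{itemize}
\item[(i)] $(\PP^2, \O_{\PP^2}(1), \O_{\PP^2}^{\oplus r})$, or
\item[(ii)] $(\PP(\F), \O_{\PP(\F)}(1), \pi^*(\G(\det \F)))$, with $B$ a smooth curve, $\F$ very ample of rank $2$ and $\G$ acyclic of rank $r$.
\end{itemize}
\end{bthm}

On threefolds, bundles that are not pull-backs also appear.

\begin{bthm}[Lopez--Mu\~noz]
\label{main2}
A rank $r$ vector bundle $\E$ on a smooth irreducible threefold $X \subseteq \PP^N$ with hyperplane class $H$ is Ulrich and not big exactly when $(X,\O_X(1),\E)$ belongs to this list:
\begin{itemize}
\item[(i)] $(\PP^3, \O_{\PP^3}(1), \O_{\PP^3}^{\oplus r})$;
\item[(ii)] $(\PP(\F), \O_{\PP(\F)}(1), \pi^*(\G(\det \F)))$, with $B$ a smooth curve, $\F$ very ample of rank $3$ and $\G$ acyclic of rank $r$;
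\item[(iii)] $(\PP(\F), \O_{\PP(\F)}(1), \pi^*(\G(\det \F)))$, with $B$ a smooth surface, $\F$ very ample of rank $2$, $\G$ of rank $r$, and both $\G$ and $\G \otimes \F^*$ acyclic;
\item[(iv)] $(Q, \O_Q(1), \mathcal S)$, with $\mathcal S$ the spinor bundle on a smooth quadric $Q \subset \PP^4$;
\item[(v)] $(\PP(\F), \O_{\PP(\F)}(1), \E)$, with $B$ a smooth curve, $\F$ very ample of rank $3$ and $\E$ sitting in an exact sequence
\begin{equation}
\label{ext}
0 \to \Omega_{X/B}(2H+\pi^*M) \to \E \to \pi^*(\G(\det \F)) \to 0,
\end{equation}
where $M$ and $\G$ are acyclic bundles on $B$ of ranks $1$ and $r-2 \ge 0$.
\end{itemize}
Moreover $c_1(\E)=0$ in {\rm (i)}; $c_1(\E) \ne 0$ and $c_1(\E)^2=0$ in {\rm (ii)}; $c_1(\E)^2 \ne 0$ and $c_1(\E)^3=0$ in {\rm (iii)}; and $c_1(\E)^3>0$ in {\rm (iv)} and {\rm (v)}.
\end{bthm}

The proof of Theorem \ref{main2} in \cite{lm} builds on \cite{lo, ls} and runs through the list of threefolds covered by lines, including Del Pezzo threefolds and quadric fibrations. Along the way it uses classification theorems for uniform bundles and for rank two bundles on $\PP^2$, Zak's theorem on tangencies and, to obtain \eqref{ext}, degeneracy loci and a Beilinson type spectral sequence. None of these is needed here. Our only inputs, besides textbook tools of which the deepest is Kodaira vanishing, are the standard facts stated in Remarks \ref{ulr} and \ref{spi}.

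We separate cases according to a single integer, the degree $a$ of $\E$ on a line in a general fiber of $\varphi : \PP(\E) \to \PP H^0(\E)$. If $a=0$, one intersection number shows that the fibers of the map from $X$ to the Grassmannian cannot jump in dimension. This gives Theorem \ref{main1} and cases (i)--(iii) of Theorem \ref{main2} all at once, without knowing anything about $X$ in advance (Proposition \ref{zero}). If $a>0$, adjunction forces $a=1$ and leaves only the quadric and the $\PP^2$-bundles over a curve. On the latter, \eqref{ext} is read off from the relative Euler sequence (Proposition \ref{euler}).

These two propositions carry the simplification. Several of the other steps are known, although we prove them all. The linearity of the fibers in Lemma \ref{lin} is a theorem of Lopez and Sierra \cite[Thm.~2]{ls}, who obtain it by separating subschemes of length two; we get it directly from the linear presentation of $\E$. The formula in Lemma \ref{key}(i) is in Lopez and Takahashi \cite[Lemma 7.1]{lt}, where it serves to treat Picard number one. Lemmas \ref{bundle} and \ref{adj} belong to classical adjunction theory, see \cite[Prop.~3.2.1 and \S 7.2]{bs}, and the former is applied to the map to the Grassmannian, when this is equidimensional, in \cite{lm, lms2}. Lemmas \ref{pull} and \ref{exa}, which check the examples, correspond to \cite[Lemma 4.1]{lo} and \cite[\S 4]{lm}. Finally, the observation that opens the proof of Proposition \ref{euler}, that $r+1$ sections generate $\E$ on a fiber, was made by Lopez, Mu\~noz and Sierra in the proof of \cite[Lemma 4.4]{lms1}. They combine it with the classification of uniform bundles to describe $\E$ fiber by fiber, while we use it over the whole base to describe $\E$ itself.

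\section{Notation and preliminary facts}

From now on $X \subseteq \PP^N$ is a smooth irreducible complex variety of dimension $n \ge 2$ and degree $d$, with hyperplane class $H$. Projective bundles and Grassmannians parametrize quotients. Fibers are always scheme-theoretic and linear spaces are reduced.

\begin{defi}
Let $\E$ be a globally generated vector bundle of rank $r \ge 1$ on $X$ and set $V=H^0(\E)$. We write $q : \PP(\E) \to X$ for the projection, $\xi$ for the tautological class and
$$\varphi : \PP(\E) \to \PP(V), \qquad \Phi : X \to \mathbb G(r-1, \PP(V))$$
for the morphisms defined by $V \otimes \O_X \to \E$. The bundle $\E$ is \emph{big} if $\xi$ is big, that is, if $\varphi$ is generically finite onto its image.
\end{defi}

Under $\Phi$, the universal quotient bundle pulls back to $\E$ and the Pl\"ucker class to $c_1(\E)$. In particular
\begin{equation}
\label{c1}
c_1(\E)^j \ne 0 \ \hbox{ if and only if } \ j \le \dim \Phi(X).
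\end{equation}

\begin{remark}
\label{ulr}
Let $\E$ be Ulrich of rank $r$. By \cite[Prop.~2.1]{es}, or \cite[Thm.~2.3 and \S 3]{b}, we have $\dim V=rd$, the restriction of $\E$ to a smooth hyperplane section is Ulrich, and there is an exact sequence
\begin{equation}
\label{pres}
\O_{\PP^N}(-1)^{\oplus m} \xrightarrow{\ \mu \ } V \otimes \O_{\PP^N} \to \E \to 0.
\end{equation}
Thus $\E$ is globally generated. If $d=1$ it is generated by $r$ sections, so it is trivial.
\end{remark}

\begin{remark}
\label{spi}
When a smooth quadric $Q \subset \PP^4$ is realized as a hyperplane section of $\mathbb G(1,3) \subset \PP^5$, the universal quotient bundle restricts to the spinor bundle $\mathcal S$, normalized by $c_1(\mathcal S)=H$ (see \cite[\S 1]{ot}, where the dual is used). This rank $2$ bundle is Ulrich \cite[Prop.~2.5]{b}.
\end{remark}

\begin{defi}
A morphism $\pi : X \to B$ is a \emph{linear $\PP^k$-bundle} if $B$ is smooth and $(X,\O_X(1)) \cong (\PP(\F), \O_{\PP(\F)}(1))$ over $B$, for a (necessarily very ample) bundle $\F$ of rank $k+1$.
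\end{defi}

We will recognize such bundles by means of the next two lemmas.

\begin{lemma}
\label{bundle}
Let $\pi : X \to B$ be a morphism onto a projective variety. If every fiber is a linear space of dimension $k$, then $\pi$ is a linear $\PP^k$-bundle.
\end{lemma}
\begin{proof}
Given $x \in X$, take a linear space $\Lambda \subseteq \PP^N$ of codimension $k$ meeting the fiber through $x$ only at $x$. It is transversal to that fiber, so $Y=X \cap \Lambda$ is smooth at $x$. The proper morphism $Y \to B$ has the reduced point $x$ as a fiber, hence it is a closed embedding over a neighborhood of $\pi(x)$. It is also surjective, because $\Lambda$ meets every linear $\PP^k$, so it is an isomorphism there. Therefore $B$ is smooth at $\pi(x)$ and $d\pi$ is surjective at $x$.

Now that $\pi$ is smooth, $\F=\pi_*\O_X(1)$ is locally free of rank $k+1$ and commutes with base change. The induced morphism $X \to \PP(\F)$ is an isomorphism on each fiber, hence an isomorphism.
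\end{proof}

\begin{lemma}
\label{adj}
Assume that $d \ge 2$ and set $D=K_X+nH$. Then $D$ is globally generated. If the lines $L \subset X$ with $D \cdot L=0$ cover a dense subset of $X$, then $X$ is either a quadric or a linear $\PP^{n-1}$-bundle over a curve whose fibers contain these lines.
\end{lemma}
\begin{proof}
Let $x \in X$. By Bertini's theorem there is a chain $X=X_n \supset \ldots \supset X_1=C$ of smooth irreducible hyperplane sections through $x$. We have $D_{|X_j}=K_{X_j}+jH$, and $H^1(K_{X_j}+(j-1)H)=0$ for $j \ge 2$ by Kodaira vanishing. So $H^0(D) \to H^0(K_C+H)$ is onto. As $\deg H_{|C} \ge 2$, the system $|K_C+H|$ is base-point free, and $x$ is not a base point of $|D|$.

Let $\psi$ be the morphism given by $|D|$ and let $L$ be a line with $D \cdot L=0$. The bundle $N_{L/X} \subseteq \O_L(1)^{\oplus (N-1)}$ has rank $n-1$ and degree $-K_X \cdot L-2=n-2$, whence $N_{L/X} \cong \O_L(1)^{\oplus (n-2)} \oplus \O_L$. Since $\psi$ contracts $L$, its differential along $L$ factors through a map from $N_{L/X}$ to a trivial bundle, and so it has rank at most $1$. If such lines cover a dense subset, we get $\dim \psi(X) \le 1$.

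If $\psi$ is constant, then $0=D \cdot C=2g(C)-2+d$, so $d=2$ and $X$ is a quadric. Otherwise the Stein factorization of $\psi$ gives a morphism $\pi : X \to B$ onto a smooth curve, contracting our lines. A general fiber $F$ is smooth and irreducible with $K_F=-nH_{|F}$. Its curve section $C'$ then satisfies $2g(C')-2=-2 \deg F$, which forces $\deg F=1$. Hence every fiber is an effective divisor of degree $1$, that is a linear $\PP^{n-1}$, and Lemma \ref{bundle} applies.
\end{proof}

\section{The linear spaces attached to a non-big Ulrich vector bundle}

\begin{lemma}
\label{lin}
Let $\E$ be Ulrich. Then the fibers of $\Phi$ are linear spaces, and $q$ maps each fiber $\varphi^{-1}(y)$ isomorphically onto a linear space $\Pi_y \subseteq X$, which is a union of fibers of $\Phi$.
\end{lemma}
\begin{proof}
Let $u : V \to U$ be a nonzero quotient and let $Z_u \subseteq \PP^N$ be the zero scheme of $u \circ \mu$. It is defined by linear forms. By \eqref{pres}, it is the largest subscheme over which $u$ factors through $\E$, and it lies in $X$ because the ideal of $X$ annihilates $\E$. If $\dim U=1$, the universal property of $\PP(\E)$ identifies $Z_u$ with $\varphi^{-1}([u])$. If $\dim U=r$, then $Z_u=\Phi^{-1}([u])$, since a surjection between bundles of rank $r$ is an isomorphism. Lastly, whether $y$ factors through $V \to \E(x)$ depends only on $\Phi(x)$.
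\end{proof}

\begin{notation}
\label{ak}
Let $\E$ be Ulrich and not big. By generic smoothness, $\varphi$ is smooth over a smooth dense open subset $T$ of its image, of some relative dimension $k \ge 1$. The spaces $\Pi_y \cong \PP^k$, $y \in T$, form a flat family over an irreducible base and cover a dense open subset of $X$. The lines contained in them are therefore all numerically equivalent. We let $L$ be any of these lines and set
$$a=c_1(\E) \cdot L \ge 0.$$
\end{notation}

\begin{lemma}
\label{key}
In the above notation:
\begin{itemize}
\item[(i)] $-K_X \cdot L=a+k+1$.
\item[(ii)] If $a>0$, then $a+k \le n-1$. If moreover equality holds, $X$ is either a quadric or a linear $\PP^{n-1}$-bundle over a curve whose fibers contain the $\Pi_y$, $y \in T$.
\end{itemize}
\end{lemma}
\begin{proof}
For $y \in T$, both $\xi$ and the normal bundle are trivial on $\varphi^{-1}(y) \cong \PP^k$. Restricting $K_{\PP(\E)}=-r\xi+q^*(K_X+\det \E)$ to it, we find that $(K_X+\det \E)_{|\Pi_y} \cong \O_{\PP^k}(-k-1)$, which is (i). If $a>0$, then $\E$ is not trivial, so $d \ge 2$. Since $(K_X+nH) \cdot L=n-1-a-k$ by (i), Lemma \ref{adj} gives (ii).
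\end{proof}

We can now dispose of the case $a=0$.

\begin{prop}
\label{zero}
Let $\E$ be Ulrich and not big, with $n \le 3$ and $a=0$. Then $\Phi : X \to \Phi(X)$ is a linear $\PP^k$-bundle and $\E$ is pulled back from its base.
\end{prop}
\begin{proof}
As $a=0$, the map $\Phi$ contracts every $\Pi_y$, $y \in T$. By Lemma \ref{lin} these spaces are then fibers of $\Phi$, so the general fiber has dimension $k$. In view of Lemmas \ref{lin} and \ref{bundle}, we only have to exclude fibers of larger dimension. This is clear if $k \ge n-1$. So let $n=3$, $k=1$, and suppose that some fiber $P$ is a plane.

The lines of $X$ numerically equivalent to $L$ are parametrized by a union of connected components of the Fano scheme of $X$. Hence they sweep out a closed subset, which, being dense, is $X$. Choose one of them, say $L_0$, meeting $P$. It is contracted by $\Phi$, so $L_0 \subset P$.

In the surface $\Phi(X)$ take an irreducible curve $\Gamma$ passing through the point $\Phi(P)$ and missing the point $\Phi(L)$, and let $R \subseteq \Phi^{-1}(\Gamma)$ be an irreducible surface mapping onto $\Gamma$. Then $R$ is disjoint from $L$. On the other hand $R$ meets $P$ and $R \ne P$, so it cuts a curve on this plane. We reach the contradiction
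\[ 0=R \cdot L=R \cdot L_0>0. \qedhere \]
\end{proof}

It remains to see which pull-backs are Ulrich.

\begin{lemma}
\label{pull}
Let $\pi : X=\PP(\F) \to B$ be a linear $\PP^k$-bundle with $k \ge 1$, let $b=\dim B$ and let $\E=\pi^*(\G(\det \F))$ for a nonzero vector bundle $\G$ on $B$. Then $\E$ is Ulrich if and only if $\G \otimes S^j\F^*$ is acyclic for $0 \le j \le b-1$. In that case $\E$ is not big, $c_1(\E)^b \ne 0$ and $c_1(\E)^{b+1}=0$.
\end{lemma}
\begin{proof}
All direct images of $\O_X(-p)$ vanish for $1 \le p \le k$, and for $p>k$ the only nonzero one is $R^k\pi_*\O_X(-p) \cong S^{p-k-1}\F^* \otimes \det \F^*$ \cite[Ex.~III.8.4]{ha}. Thus $\E(-p)$ is acyclic for $1 \le p \le k$, and $H^i(\E(-p)) \cong H^{i-k}(\G \otimes S^{p-k-1}\F^*)$ for $k<p \le n=k+b$. This proves the equivalence.

Let $\E$ be Ulrich. It is not big, because $\varphi$ factors through $\PP(\G(\det \F))$. Each fiber of $\Phi$ is a linear space containing a fiber of $\pi$, and $\pi$ is constant on it, since a morphism from a projective space that contracts a line is constant. So $\Phi$ and $\pi$ have the same fibers, and we conclude by \eqref{c1}.
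\end{proof}

\section{The classification on surfaces}

\begin{proof}[Proof of Theorem \ref{main1}]
The bundles in (i) and (ii) are Ulrich and not big by Lemma \ref{pull}, with $B$ a point in case (i). Conversely, let $\E$ be Ulrich and not big. Since $k \ge 1=n-1$, Lemma \ref{key}(ii) gives $a=0$. By Proposition \ref{zero} and Lemma \ref{pull} we are in case (i) if $k=2$ and in case (ii) if $k=1$.
\end{proof}

\section{Extensions on linear $\PP^2$-bundles over a curve}

In this section $\pi : X=\PP(\F) \to B$ is a linear $\PP^2$-bundle over a curve of genus $g$, and $F$ denotes a fiber. The relative Euler sequence
\begin{equation}
\label{eul}
0 \to \O_X(-H) \xrightarrow{\ e \ } \pi^*\F^* \to T_{X/B}(-H) \to 0
\end{equation}
gives $\det T_{X/B}=3H-\pi^*\det \F$. As $T_{X/B}$ has rank $2$, it follows that
\begin{equation}
\label{dual}
T_{X/B}(-H) \cong \Omega_{X/B}(2H-\pi^*\det \F).
\end{equation}

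\begin{lemma}
\label{exa}
Let $\E$ be an extension \eqref{ext}, where $M$ and $\G$ are arbitrary bundles on $B$ of ranks $1$ and $r-2 \ge 0$. Then $\E$ is Ulrich if and only if $M$ and $\G$ are acyclic. In that case $\E$ is not big and $c_1(\E)^3>0$.
\end{lemma}
\begin{proof}
On $\PP^2$ the bundles $\Omega_{\PP^2}(\pm 1)$, $\O_{\PP^2}(-1)$ and $\O_{\PP^2}(-2)$ are acyclic. The only nonzero direct images of $\Omega_{X/B}$ and $\O_X(-3)$ are $R^1\pi_*\Omega_{X/B} \cong \O_B$ and $R^2\pi_*\O_X(-3) \cong \det \F^*$. Hence \eqref{ext} yields, for every $i$,
$$H^i(\E(-1))=0, \qquad H^i(\E(-2)) \cong H^{i-1}(M), \qquad H^i(\E(-3)) \cong H^{i-2}(\G),$$
and the equivalence follows.

Let $\E$ be Ulrich. For every fiber, $h^0(\E_{|F}) \le h^0(\Omega_{\PP^2}(2))+r-2=r+1$, while $\dim \PP(\E_{|F})=r+1$. So all the fibers of $\varphi$ have positive dimension and $\E$ is not big. Next, $\deg \F=d \ge 2$, and Riemann--Roch gives $\deg M=g-1$ and $\deg \G=(r-2)(g-1)$. Therefore $c_1(\E) \equiv H+tF$ with $t=(r-1)d+r(g-1) \ge r-2 \ge 0$, and $c_1(\E)^3=d+3t>0$.
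\end{proof}

We now construct the extension.

\begin{prop}
\label{euler}
Let $\E$ be Ulrich of rank $r$ and not big. Assume that $a=k=1$ and that the lines $\Pi_y$, $y \in T$, lie in fibers of $\pi$. Then $\E$ is an extension \eqref{ext} for some bundles $M$ and $\G$ on $B$ of ranks $1$ and $r-2 \ge 0$.
\end{prop}
\begin{proof}
Let $F$ be a general fiber and let $Z=\varphi(\PP(\E_{|F}))$. By assumption a dense open subset of $\PP(\E_{|F})$ is a union of $1$-dimensional fibers of $\varphi$, so $Z$ is irreducible of dimension $r$. For a line $\ell \subset F$ we have $\xi^r \cdot \PP(\E_{|\ell})=c_1(\E) \cdot \ell=1$. Thus $\varphi(\PP(\E_{|\ell})) \subseteq Z$ has dimension $r$ and degree $1$, and $Z$ is a linear $\PP^r$ in $\PP(V)$. The kernel of $V \to H^0(\E_{|F})$ consists of the linear forms vanishing on $Z$, so this map has rank $r+1$.

Let $\V$ be the image of $V \otimes \O_B \to \pi_*\E$. It is torsion-free on a smooth curve, hence locally free, and by generic base change its rank is $r+1$. The map $\pi^*\V \to \E$ is onto, because $V$ generates $\E$. Its kernel is a line bundle of degree $-1$ on $\ell$, so for some line bundle $\N$ on $B$ we have an exact sequence of vector bundles
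\begin{equation}
\label{ker}
0 \to (\pi^*\N)(-H) \xrightarrow{\ s \ } \pi^*\V \to \E \to 0.
\end{equation}
Since $\pi_*\O_X(H)=\F$, the projection formula gives
$$\Hom_X((\pi^*\N)(-H), \pi^*\V) = \Hom_B(\F^* \otimes \N, \V).$$
In other words, there is a map $\alpha : \F^* \otimes \N \to \V$ such that $s$ is the composition
$$(\pi^*\N)(-H) \xrightarrow{\ e \otimes 1 \ } \pi^*(\F^* \otimes \N) \xrightarrow{\ \pi^*\alpha \ } \pi^*\V.$$
Fix any $z \in B$. As $x$ varies in $\pi^{-1}(z)$, the image of $e \otimes 1$ at $x$ runs through all the $1$-dimensional subspaces of $(\F^* \otimes \N)(z)$. But $s$ vanishes nowhere, so $\alpha$ is injective at $z$. Hence $\Coker \alpha$ is locally free of rank $r-2 \ge 0$. Dividing $\pi^*(\F^* \otimes \N) \subseteq \pi^*\V$ by $(\pi^*\N)(-H)$, we get from \eqref{eul} and \eqref{ker} the exact sequence
$$0 \to T_{X/B}(-H) \otimes \pi^*\N \to \E \to \pi^*\Coker \alpha \to 0.$$
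By \eqref{dual} this is \eqref{ext}, with $M=\N(-\det \F)$ and $\G=(\Coker \alpha)(-\det \F)$.
\end{proof}

\section{The classification on threefolds}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check that the listed bundles are Ulrich, not big, and have $c_1(\E)$ as stated. This is Lemma \ref{pull} in cases (i)--(iii) and Lemma \ref{exa} in case (v). In case (iv), $\mathcal S$ is Ulrich with $c_1(\mathcal S)^3=2$ by Remark \ref{spi}. It is not big because $h^0(\mathcal S)=4$, so that $\varphi$ maps the fourfold $\PP(\mathcal S)$ to $\PP^3$.

Conversely, let $\E$ be Ulrich and not big, and let $a$ and $k$ be as in Notation \ref{ak}.

If $a=0$, Proposition \ref{zero} and Lemma \ref{pull} give case (i), (ii) or (iii), according as $k=3$, $2$ or $1$.

If $a>0$, Lemma \ref{key}(ii) gives $a=k=1$ and leaves two possibilities. The first is that $X$ is a linear $\PP^2$-bundle over a curve whose fibers contain the $\Pi_y$, $y \in T$. Then we are in case (v), by Proposition \ref{euler} and Lemma \ref{exa}.

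The second is that $X$ is a quadric $Q \subset \PP^4$. As $H$ generates the Picard group and $a=1$, we have $c_1(\E)=H$. On a smooth conic section $C \cong \PP^1$ the bundle $\E_{|C} \otimes \O_{\PP^1}(-2)$ is acyclic by Remark \ref{ulr}, so $\E_{|C} \cong \O_{\PP^1}(1)^{\oplus r}$. Hence $r=c_1(\E) \cdot C=2$ and $\dim V=4$. The morphism $\Phi : Q \to \mathbb G(1,3)$ is finite, because $c_1(\E)$ is ample, so by Lemma \ref{lin} its fibers are single reduced points and it is a closed embedding. Its image is a threefold of degree $2$ in $\PP^5$, hence a hyperplane section of $\mathbb G(1,3)$. By Remark \ref{spi} we get $\E \cong \mathcal S$, which is case (iv).
\end{proof}

\end{document}
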